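\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\piqt}{\pi_{q,t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Diagonalizing the Diaconis--Ram chain one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Ram found a Markov chain on the partitions of $k$ that is
diagonalized by the power sum coefficients of the Macdonald polynomials.
We prove their theorem using only the orthogonality and triangularity that
define these polynomials. The eigenvalues come from one polynomial division.
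The norms of the eigenfunctions come from two coefficients of an elementary
identity. Both arguments proceed by removing the first row of a partition.
No difference operators, Cauchy kernels or Pieri rules are needed, and
Macdonald's norm formula is proved along the way.

\medskip
\noindent\textit{Keywords:} Macdonald polynomials, auxiliary variables,
Markov chain, random partitions, norm formula

\medskip
\noindent\textit{AMS subject classifications:} 05E05 primary; 60J10 secondary.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the algebra of symmetric functions
in $x_1,x_2,\dots$, and let $\Lambda^k$ be its part of degree $k$. Fix
$q,t>1$ and write $\theta=1/t$. The Macdonald polynomials $P_\lam$ arise by
orthogonalizing the monomial symmetric functions in the inner product
\begin{equation}\label{ip}
\ip{p_\lam}{p_\mu}=\delta_{\lam\mu}z_\lam(q,t),\qquad
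z_\lam(q,t)=z_\lam\prod_i\frac{1-q^{\lam_i}}{1-t^{\lam_i}}.
\end{equation}
Here $z_\lam=\prod_i i^{a_i}a_i!$, where $a_i=a_i(\lam)$ counts the parts of
$\lam$ equal to $i$.

Diaconis and Ram \cite{DR} connected these polynomials with a Markov chain $M$
on the partitions of $k$. A step from $\lam$ has two stages. First, delete the
parts indexed by a nonempty set $J\subseteq\{1,\dots,\ell(\lam)\}$, drawn with
probability
\begin{equation}\label{delete}
\frac1{q^k-1}\prod_{j\in J}(q^{\lam_j}-1).
\end{equation}
Second, if the deleted parts add up to $r$, insert the parts of a partition
$\mu\vdash r$, drawn with probability
\begin{equation}\label{refill}
\frac{\omega(\mu)}{1-\theta},\qquad\text{where}\quad
\omega(\mu)=\frac1{z_\mu}\prod_i(1-\theta^{\mu_i}).
\end{equation}
Their main result \cite[Theorem~3.1]{DR} says that $M$ is reversible for
\begin{equation}\label{pi}
\piqt(\lam)=\frac{Z}{z_\lam(q,t)},\qquad Z=\frac{(q,q)_k}{(t,q)_k},\qquad
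(a,q)_k=\prod_{i=0}^{k-1}(1-aq^i),
\end{equation}
and gives all of its eigenvalues, its eigenfunctions and their norms.

The proof in \cite{DR} matches $M$ with a $q$-difference operator in finitely
many variables. It then imports two substantial theorems from Macdonald's
book: the diagonalization of that operator \cite[VI~(4.15)]{Mac} and the
product formula for $\ip{P_\lam}{P_\lam}$ \cite[VI~(6.19)]{Mac}. We prove the
full result without either theorem. Each is replaced by a short induction that
looks only at the highest powers of one variable.

Section~\ref{sec2} sets up notation, checks reversibility, and describes the
closest earlier work. Section~\ref{sec3} states the theorem and carries out
the two inductions, which are Propositions~\ref{row} and~\ref{col}. For the
application of the theorem to mixing times, see \cite[Section~5]{DR}.

\section{Background}\label{sec2}

\subsection{Macdonald polynomials}\label{sec2a}

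The form \eqref{ip} is positive definite. The $P_\lam$ are defined by two
conditions \cite[VI~(4.7)]{Mac}: they are pairwise orthogonal, and
$P_\lam-m_\lam$ is a combination of monomial symmetric functions $m_\mu$ with
$\mu<\lam$ in dominance order. We assume nothing else about them.

Write $\ph=c\,x^\lam+\cdots$ to mean that $\ph\in\Lambda^{|\lam|}$, that
$x^\lam$ has coefficient $c$ (possibly zero), and that every other monomial of
$\ph$ is lexicographically smaller. Lexicographic order refines dominance
order, so in this case $\ph-cP_\lam$ is a combination of $P_\mu$ with $\mu$
lexicographically smaller than $\lam$. Hence
\begin{equation}\label{lead}
\ph=c\,x^\lam+\cdots\quad\Longrightarrow\quad
\ip{\ph}{P_\lam}=c\,\ip{P_\lam}{P_\lam}.
\end{equation}

Leading terms can be found one variable at a time. For $\ph\in\Lambda$, define
$\ph[y]\in\Lambda[y]$ and $\ph_a\in\Lambda$ by
\[
\ph[y]=\ph(y,x_1,x_2,\dots)=\sum_{a\ge0}y^a\ph_a .
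\]
If $\lam$ has first row $m$ and remaining rows $\gamma$, then for
$\ph\in\Lambda^{|\lam|}$,
\begin{equation}\label{peel}
\ph=c\,x^\lam+\cdots\quad\Longleftrightarrow\quad
\ph_a=0\text{ for }a>m,\ \text{ and }\ \ph_m=c\,x^\gamma+\cdots.
\end{equation}
The map $\ph\mapsto\ph[y]$ is the substitution $p_r\mapsto p_r+y^r$, so it
commutes with every other translation of the power sums.

Let $e_b^\perp$ be the adjoint of multiplication by the elementary symmetric
function $e_b$. By \eqref{ip}, multiplication by $p_r$ has adjoint
$r\frac{1-q^r}{1-t^r}\frac{\partial}{\partial p_r}$. Since
$\sum_b(-w)^be_b=\exp(-\sum_r p_rw^r/r)$, Taylor's formula shows that
$\sum_b(-w)^be_b^\perp$ is the translation
$p_r\mapsto p_r-\frac{1-q^r}{1-t^r}w^r$. In particular
$(e_b^\perp\ph)_a=e_b^\perp\ph_a$.

\begin{lemma}\label{wronski}
For every $\ph\in\Lambda$ and $d\ge0$,
\[
\sum_{a+b=d}(-1)^b(1-q^at^b)\,e_b^\perp\ph_a=0.
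\]
\end{lemma}

\begin{proof}
The substitution $p_r\mapsto p_r+y^r-\frac{1-q^r}{1-t^r}w^r$ sends $\ph$ to
$\sum_{a,b}y^a(-w)^be_b^\perp\ph_a$. The image of $p_r$ is the same at
$(y,w)=(s,s)$ as at $(y,w)=(qs,ts)$. So is the image of $\ph$, and we compare
coefficients of $s^d$.
\end{proof}

This identity is known. It is the simplest case of the quasi-invariance
condition of Sergeev and Veselov \cite[Section~5]{SV}, and it is adjoint to a
Wronski relation in Noumi and Sano \cite[Section~5]{NS}. Sergeev and Veselov
use the norm formula to find leading terms under such substitutions. We argue
in the opposite direction. Macdonald's own proof of the norm formula
\cite[VI, Sections~5--6]{Mac} goes through duality, the Pieri rule and the
principal specialization. Removing a first row or column is a device of Stanley
\cite[Section~5]{St} for Jack polynomials. Operators that add or remove a
column of a Macdonald polynomial are studied by Kirillov and Noumi \cite{KN}
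and by Lapointe and Vinet \cite{LV}, who also use them to compute norms.

\subsection{The auxiliary variables chain}\label{sec2b}

Put $u_r=\sum_{\mu\vdash r}\omega(\mu)p_\mu$, with $u_0=1$. The exponential
formula $\sum_\mu z_\mu^{-1}\prod_iv_{\mu_i}=\exp(\sum_rv_r/r)$ gives
\begin{equation}\label{u}
\sum_{r\ge0}u_rw^r=\prod_i\frac{1-\theta x_iw}{1-x_iw}.
\end{equation}
Taking $x=(1,0,0,\dots)$ shows that \eqref{refill} sums to one. So does
\eqref{delete}, because $\prod_j(1+(q^{\lam_j}-1))=q^k$. The next statement is
the elementary part of the theorem, and the balance computation is essentially
that of \cite[Section~2.3]{DR}.

\begin{prop}\label{rev}
The measure $\piqt$ has total mass one, and $M$ is ergodic and reversible with
respect to it.
\end{prop}

\begin{proof}
Let $C_k=\sum_{\lam\vdash k}1/z_\lam(q,t)$. The series
\[
C(w)=\sum_kC_kw^k=\exp\sum_r\frac{1-t^r}{1-q^r}\frac{w^r}{r}
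\]
satisfies $(1-tw)C(qw)=(1-w)C(w)$. Thus $(1-q^k)C_k=(1-tq^{k-1})C_{k-1}$, and
$C_k=1/Z$.

Every entry of $M$ is positive, since all parts may be deleted. This gives
ergodicity. The number of sets $J$ whose deletion from $\lam$ leaves a given
$\sigma$ is
$\prod_i\binom{a_i(\lam)}{a_i(\sigma)}=z_\lam/(z_\sigma z_{\lam\setminus\sigma})$.
Therefore
\[
\frac{M(\lam,\nu)}{z_\lam(q,t)}
=\frac1{(q^k-1)(1-\theta)}\sum_\sigma
\frac{t^{k-|\sigma|}\,\omega(\lam\setminus\sigma)\,\omega(\nu\setminus\sigma)}
{z_\sigma(q,t)},
\]
where $\sigma$ runs over the common submultisets of parts of $\lam$ and $\nu$
with $|\sigma|<k$. The right side is symmetric in $\lam$ and $\nu$.
\end{proof}

The two stages of a step act simply on power sums. Let
$S:\Lambda\to\Lambda[z]$ be the substitution $p_r\mapsto p_r+(q^r-1)z^r$. Let
$L:\Lambda[z]\to\Lambda$ be the $\Lambda$-linear map with $L(z^r)=u_r$, and
set $E=LS$. Expanding $Sp_\lam$ lists the deletions $J$ with their weights, and
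$L$ then inserts the new parts. The term $J=\emptyset$ contributes $p_\lam$, so
\begin{equation}\label{EM}
Ep_\lam=p_\lam+(1-\theta)(q^k-1)\sum_{\nu\vdash k}M(\lam,\nu)\,p_\nu
\qquad(\lam\vdash k).
\end{equation}
Detailed balance says that $M(\lam,\nu)z_\nu(q,t)$ is symmetric in $\lam$ and
$\nu$. In other words, $E$ is self-adjoint on $\Lambda^k$.

The operator $E$ is the familiar vertex operator form of Macdonald's first
operator; see Awata, Matsuo, Odake and Shiraishi \cite{AMOS} and Haiman
\cite[Section~2]{Hai}. Its spectrum is usually found by returning to the
difference operator. The closest predecessor of our treatment is the work of
Cai and Jing \cite{CJ}, who avoid that step. They prove that $E$ is triangular
in the basis dual to the $m_\lam$, using a generalized Newton identity
established by a double induction. In Proposition~\ref{row} a single division
takes the place of that identity.

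\section{Main results}\label{sec3}

\subsection{Statement of main results}\label{sec3a}

With $a(s)$ and $l(s)$ the arm and leg lengths of a box $s$, put
\[
c_\lam=\prod_{s\in\lam}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad
c'_\lam=\prod_{s\in\lam}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr).
\]
Define numbers $X^\lam_\rho(q,t)$ by the expansion
\begin{equation}\label{X}
J_\lam:=c_\lam P_\lam
=\sum_{\rho\vdash|\lam|}z_\rho^{-1}\prod_i(1-t^{\rho_i})\,X^\lam_\rho(q,t)\,p_\rho .
\end{equation}

\begin{thm}[Diaconis--Ram]\label{main}
Let $q,t>1$ and $k\ge2$.
\begin{enumerate}
\item[(1)] $\piqt$ is a probability measure, and $M$ is an ergodic reversible
chain with stationary distribution $\piqt$.
\item[(2)] Listed with multiplicity, the eigenvalues of $M$ are
\[
\beta_\lam=\frac t{q^k-1}\sum_{i=1}^{\ell(\lam)}(q^{\lam_i}-1)t^{-i},
\qquad\lam\vdash k.
\]
\item[(3)] A right eigenfunction for $\beta_\lam$ is
$f_\lam(\rho)=X^\lam_\rho(q,t)\prod_i(1-q^{\rho_i})$.
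\item[(4)] For $\lam,\mu\vdash k$,
\[
\sum_{\rho\vdash k}f_\lam(\rho)f_\mu(\rho)\,\piqt(\rho)
=\delta_{\lam\mu}\,c_\lam c'_\lam\,\frac{(q,q)_k}{(t,q)_k}.
\]
\end{enumerate}
\end{thm}

\subsection{Overview of the argument}\label{sec3b}

Part (1) is Proposition~\ref{rev}. The other parts follow from the two formulas
\begin{align}
EP_\lam&=\varepsilon_\lam P_\lam,\qquad\text{where}\quad
\varepsilon_\lam=1+(1-\theta)\sum_i\theta^{i-1}(q^{\lam_i}-1),\label{eig}\\
\ip{P_\lam}{P_\lam}&=c'_\lam/c_\lam .\label{norm}
\end{align}
Indeed, \eqref{ip} and \eqref{X} give $f_\lam(\rho)=\ip{J_\lam}{p_\rho}$.
Pair \eqref{EM}, written for $p_\rho$, with $J_\lam$. Since $E$ is self-adjoint,
\eqref{eig} yields
\[
\sum_\nu M(\rho,\nu)f_\lam(\nu)
=\frac{\varepsilon_\lam-1}{(1-\theta)(q^k-1)}\,f_\lam(\rho)
=\beta_\lam f_\lam(\rho).
\]
The $J_\lam$ form a basis of $\Lambda^k$, so the $f_\lam$ form a basis of the
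functions on partitions of $k$. This gives (2) and (3). By Parseval's identity
in the orthogonal basis $\{p_\rho\}$, the sum in (4) is $Z\ip{J_\lam}{J_\mu}$.
By orthogonality and \eqref{norm}, this equals
$Z\delta_{\lam\mu}c_\lam c'_\lam$.

To prove \eqref{eig} and \eqref{norm}, we find what $E$ and $e_n^\perp$ do to a
leading monomial. By \eqref{peel}, it is enough to follow the top power of $y$
and induct on the number of rows. Each row contributes one term to
$\varepsilon_\lam$, and one factor to the part of $c'_\lam/c_\lam$ that comes
from the first column.

\subsection{Proof of Theorem \ref{main}}\label{sec3c}

We begin with the eigenvalues.

\begin{prop}\label{row}
If $\ph=x^\lam+\cdots$, then $E\ph=\varepsilon_\lam x^\lam+\cdots$.
\end{prop}

\begin{proof}
Extend $L$ to $\Lambda[y,z]$ linearly over $\Lambda[y]$, and let $\tilde L$ be
the $\Lambda[y]$-linear map with $\tilde L(z^r)=u_r[y]$. Adjoining the variable
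$y$ multiplies \eqref{u} by $(1-\theta yw)/(1-yw)$. Hence
$u_{r+1}[y]-y\,u_r[y]=u_{r+1}-\theta y\,u_r$, that is,
\begin{equation}\label{swap}
\tilde L\bigl((z-y)G\bigr)=L\bigl((z-\theta y)G\bigr)
\qquad\text{for all }G\in\Lambda[y,z].
\end{equation}

The proposition is clear for $\lam=\emptyset$. Otherwise write
$\lam=(m,\gamma)$. Let $F(z)=\sum_{a\le m}y^a\,S\ph_a$ be the image of $\ph$
under $p_r\mapsto p_r+y^r+(q^r-1)z^r$. Then $(E\ph)[y]=\tilde LF$ and
$F(y)=\ph[qy]$. Divide $F$ by $z-y$:
\[
F(z)=\ph[qy]+(z-y)G .
\]
Comparing the highest powers of $y$ gives
$G=y^{m-1}(q^m\ph_m-S\ph_m)+(\text{lower powers of }y)$. By \eqref{swap},
\[
(E\ph)[y]=\ph[qy]+L\bigl((z-\theta y)G\bigr).
\]
Since the $u_r$ do not involve $y$, the right side has degree at most $m$ in
$y$, and its coefficient of $y^m$ is
\[
q^m\ph_m-\theta\,(q^m\ph_m-E\ph_m)=(1-\theta)q^m\ph_m+\theta E\ph_m .
\]
Now $\ph_m=x^\gamma+\cdots$, so $E\ph_m=\varepsilon_\gamma x^\gamma+\cdots$ by
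induction. As $(1-\theta)q^m+\theta\varepsilon_\gamma=\varepsilon_\lam$, the
result follows from \eqref{peel}.
\end{proof}

By Proposition~\ref{row}, the matrix of $E$ in the lexicographically ordered
basis $\{P_\lam\}$ is triangular, with diagonal entries $\varepsilon_\lam$. The
basis is orthogonal and $E$ is self-adjoint, so the matrix is diagonal. This
proves \eqref{eig}, whether or not the $\varepsilon_\lam$ are distinct.

We turn to the norms. For $\lam$ with exactly $n$ parts, put
\[
\lam^-=(\lam_1-1,\dots,\lam_n-1),\qquad
\kappa_\lam=\prod_{i=1}^n\frac{1-q^{\lam_i}t^{n-i}}{1-q^{\lam_i-1}t^{n-i+1}} .
\]

\begin{prop}\label{col}
Let $\lam$ have exactly $n$ parts. If $\ph=x^\lam+\cdots$ and $e_b^\perp\ph=0$
for all $b>n$, then $e_n^\perp\ph=\kappa_\lam x^{\lam^-}+\cdots$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$ and $\lam=(m,\gamma)$. Then
$e_b^\perp\ph_a=0$ unless $a\le m$ and $b\le n$. So the sum in
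Lemma~\ref{wronski} has one term for $d=m+n$ and two terms for $d=m+n-1$. These
two cases read
\begin{equation}\label{corner}
e_n^\perp\ph_m=0,\qquad
e_n^\perp\ph_{m-1}=\frac{1-q^mt^{n-1}}{1-q^{m-1}t^n}\;e_{n-1}^\perp\ph_m .
\end{equation}
By the first equation, $\ph_m=x^\gamma+\cdots$ satisfies the hypothesis with
$n-1$ in place of $n$. Thus
$e_{n-1}^\perp\ph_m=\kappa_\gamma x^{\gamma^-}+\cdots$ by induction, and the
second equation becomes
$(e_n^\perp\ph)_{m-1}=\kappa_\lam x^{\gamma^-}+\cdots$. The first equation also
shows that $(e_n^\perp\ph)_a=0$ for $a>m-1$. Apply \eqref{peel}.
\end{proof}

The proposition applies to $\ph=P_\lam$. Indeed, for any $\psi\in\Lambda$ the
product $e_b\psi$ is a combination of $m_\nu$ with $\ell(\nu)\ge b$. Moving down
in dominance order never shortens a partition, so $e_b\psi$ is also a
combination of $P_\nu$ with $\ell(\nu)\ge b$. For $b>n$ it is therefore
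orthogonal to $P_\lam$, which says that $e_b^\perp P_\lam=0$.

Since $e_nP_{\lam^-}=x^\lam+\cdots$, two uses of \eqref{lead} now give
\[
\ip{P_\lam}{P_\lam}=\ip{P_\lam}{e_nP_{\lam^-}}
=\ip{e_n^\perp P_\lam}{P_{\lam^-}}
=\kappa_\lam\ip{P_{\lam^-}}{P_{\lam^-}} .
\]
The box $(i,1)$ of $\lam$ has arm $\lam_i-1$ and leg $n-i$, so $\kappa_\lam$ is
the contribution of the first column to $c'_\lam/c_\lam$. Deleting that column
changes no other arm or leg. Induction on $\lam_1$ proves \eqref{norm}, and with
it Theorem~\ref{main}.\qed

\begin{example}
For $\lam=(2,1)$, the two steps of Proposition~\ref{col} give
$\kappa_\lam=\frac{1-q^2t}{1-qt^2}\cdot\frac{1-q}{1-t}$. Here $\lam^-=(1)$ and
$\ip{p_1}{p_1}=\frac{1-q}{1-t}$, so
\[
\ip{P_{(2,1)}}{P_{(2,1)}}=\frac{(1-q^2t)(1-q)^2}{(1-qt^2)(1-t)^2}.
\]
\end{example}

\begin{remark}
The proof does not depend on Macdonald's existence theorem either. Define the
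$P_\lam$ by Gram--Schmidt in lexicographic order. Dominance order was needed
only to see that $e_b^\perp P_\lam=0$ for $b>\ell(\lam)$, and this can be checked
directly.

Fix $n$, and let $I\subseteq\Lambda^k$ be spanned by the $m_\nu$ with
$\ell(\nu)>n$. Every $\ph\in I^\perp$ satisfies $e_b^\perp\ph=0$ for $b>n$. A
nonzero homogeneous $\ph$ with this property has leading monomial $x^\lam$ with
$\ell(\lam)\le n$. For $n=0$ this holds because $\ph$ is constant, and the first
equation of \eqref{corner} gives the induction step. By counting dimensions,
the leading monomials of $I^\perp$ are exactly the $x^\lam$ with
$\ell(\lam)\le n$, while those of $I$ are the remaining ones. Gram--Schmidt in
$I$ and in $I^\perp$ separately therefore gives an orthogonal basis of
$\Lambda^k$ whose members have the form $x^\lam+\cdots$. Such a basis is unique,
so $P_\lam\in I^\perp$ whenever $\ell(\lam)\le n$.
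\end{remark}

\begin{thebibliography}{99}

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
Collective field theory, Calogero--Sutherland model and generalized matrix
models, \emph{Phys. Lett. B} \textbf{347} (1995), 49--55.

\bibitem{CJ} W.~Cai and N.~Jing, A generalization of Newton's identity and
Macdonald functions, \emph{J. Combin. Theory Ser. A} \textbf{125} (2014),
342--356. arXiv:1210.1621.

\bibitem{DR} P.~Diaconis and A.~Ram, A probabilistic interpretation of the
Macdonald polynomials, \emph{Ann. Probab.} \textbf{40} (2012), 1861--1896.
arXiv:1007.4779.

\bibitem{Hai} M.~Haiman, Macdonald polynomials and geometry,
\emph{MSRI Publications} \textbf{38} (1999), 207--254.

\bibitem{KN} A.~N.~Kirillov and M.~Noumi, $q$-Difference raising operators for
Macdonald polynomials and the integrality of transition coefficients,
arXiv:q-alg/9605005.

\bibitem{LV} L.~Lapointe and L.~Vinet, Creation operators for the Macdonald and
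Jack polynomials, arXiv:q-alg/9607024.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{NS} M.~Noumi and A.~Sano, An infinite family of higher-order difference
operators that commute with Ruijsenaars operators of type $A$,
arXiv:2012.03135.

\bibitem{SV} A.~N.~Sergeev and A.~P.~Veselov, Deformed Macdonald--Ruijsenaars
operators and super Macdonald polynomials, \emph{Comm. Math. Phys.}
\textbf{288} (2009), 653--675. arXiv:0707.3129.

\bibitem{St} R.~P.~Stanley, Some combinatorial properties of Jack symmetric
functions, \emph{Adv. Math.} \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
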